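\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\O}{{\cal O}}
\newcommand{\K}{{\cal K}}
\newcommand{\V}{{\cal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{{\{#1\}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition+}[theorem]{Definition}
\newtheorem{example+}[theorem]{Example}
\newenvironment{definition}{\begin{definition+}\rm}{\end{definition+}}
\newenvironment{example}{\begin{example+}\rm}{\end{example+}}
\newenvironment{proof}{\medbreak\noindent{\it Proof:}\rm}{\hfill$\blacksquare$\medbreak}
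\newenvironment{prooftx}[1]{\medbreak\noindent{\it #1:}\rm}{\hfill$\blacksquare$\medbreak}

\title{\Large\bf SYMMETRIC GREEN FUNCTIONS AND\\ A CONVERSE TO LEMPERT'S THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The pluricomplex Green function of a convex domain is symmetric
because, by Lempert's theorem, any two points lie on a complex
geodesic. We show that symmetry in turn produces geodesics. If a
bounded strongly pseudoconvex domain in $\C^n$, $n\ge2$, with real
analytic boundary has a symmetric Green function, then any two
boundary points are joined by an analytic disc which preserves the
Green function. Moreover, the domain is simply connected.
\end{abstract}

\section{Introduction}\label{sec:intro}

If $w$ is a point of a complex manifold $X$, then the Schwarz lemma
at $w$ is expressed by the {\it pluricomplex Green function}
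$G_X(\cdot,w)$, the largest negative plurisubharmonic function with
a logarithmic pole at $w$; see \cite{Le}, \cite{Kl}, \cite{De}. By
Poletsky's theory \cite{Po} it can be computed from analytic discs,
\begin{equation}\label{eq:disc}
G_X(z,w)=\inf\Big\{\sum_{f(a)=w}\log|a|\,;\ f\in\O(\overline\D,X),\
f(0)=z\Big\}.
\end{equation}
Rashkovskii and Sigurdsson \cite{RS} proved such a formula with the
pole replaced by an arbitrary complex subspace.

The two points play different roles in (\ref{eq:disc}): every
passage of the disc through $w$ counts, but only one passage through
$z$. Nevertheless, there are two classical situations in which
\begin{equation}\label{eq:sym}
G_X(z,w)=G_X(w,z),\qquad z,w\in X.
\end{equation}
The first is dimension one, where (\ref{eq:sym}) holds whatever the
topology of $X$. The second is that of convex domains. There Lempert
\cite{Le} showed that any two points lie on a disc along which $G_X$
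equals the Green function of the disc, so one passage is enough. For
smooth strongly convex domains, Chang, Hu and Lee \cite{CHL} showed
that such discs also join any two boundary points.

Bedford and Demailly \cite{BD} found a strongly pseudoconvex domain
in which (\ref{eq:sym}) fails. This raises the question of what
symmetry means for a domain. It is equivalent to plurisubharmonicity
of $G_X$ in the pole. Cegrell \cite{Ce} studied a symmetric
substitute for $G_X$, and a further counterexample is given in
\cite{TTZ}. Closest to our work is the paper of Bracci, Saracco and
Trapani \cite{BST}. They assume (\ref{eq:sym}) in a strongly
pseudoconvex domain and deduce that the normal derivative of $G_X$
is, up to sign, a maximal plurisubharmonic function, their
pluricomplex Poisson kernel. They also show, for every smooth
strongly pseudoconvex domain, that this kernel is harmonic on a
family of small, almost tangential geodesics.

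We prove that for $n\ge2$ symmetry forces the existence of geodesics
in the large. If $X\subset\C^n$ is strongly pseudoconvex with real
analytic boundary and satisfies (\ref{eq:sym}), then any two
boundary points lie on a geodesic disc. It follows that $X$ is
simply connected. Thus the phenomenon of Bedford and Demailly occurs
in {\it every} such domain with non-trivial fundamental group. We
assume no convexity, no smoothness of $G_X$, and no foliation. Our
converse to Lempert's theorem concerns boundary points; whether
every pair of interior points also lies on a geodesic is left open.

The mechanism is as follows. Let the pole tend to a boundary point
$q$, and think of an extremal disc which passes through $q$ several
times, with various slopes. The tangential derivative of the Poisson
kernel with respect to the pole is then a mean of these slopes, and
its normal derivative is the mean of their squares. Under
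(\ref{eq:sym}) the Monge--Amp\`ere equation holds in the pole, and
at the boundary it says that the mean of the squares is the square
of the mean. So all the slopes agree. In the proof this becomes a
first integral for the Monge--Amp\`ere current of the kernel, and
the discs are recovered from its level sets.

The paper is arranged as follows. Section~\ref{sec:def} contains the
main results and reduces the first of them to a structure theorem
for a current. In Section~\ref{sec:kernel} we study the regularity
of the Poisson kernel, and in Section~\ref{sec:pole} its boundary
behaviour. In Section~\ref{sec:integral} we find the first integral
and decompose the current into analytic curves, and in
Section~\ref{sec:leaves} we show that these are geodesic discs.
Simple connectivity is proved in Section~\ref{sec:pi}.
Section~\ref{sec:ex} contains examples, including complete answers
for Reinhardt domains and for domains with spherical boundary.

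\section{Definitions and main results}\label{sec:def}

Throughout, $X$ is a bounded strongly pseudoconvex domain in $\C^n$,
$n\ge2$, with real analytic boundary, and $G=G_X$. We let $\rho$ be
any smooth defining function of $X$ near $\overline X$, and
$\varphi$ one for which $\varphi-|z|^2$ is plurisubharmonic. We
write $\D$ for the unit disc, $\T$ for the unit circle, and
$A\asymp B$ if $A/B$ lies between positive constants.

\begin{definition}
An analytic disc $f\in\O(\D,X)$ is a {\it geodesic} if
$$
G(f(a),f(b))=G_\D(a,b)=\log\Big|\frac{a-b}{1-a\bar b}\Big|,
\qquad a,b\in\D .
$$
\end{definition}

A geodesic realizes the infimum in (\ref{eq:disc}), with a single
passage, for every pair of its points. It extends continuously to
$\overline\D$ (Lemma~\ref{lem:compact}). Our first result is

\begin{theorem}\label{th:main}
If $G$ is symmetric, then for any two distinct points
$p,q\in\partial X$ there is a geodesic $f$ with $p,q\in f(\T)$.
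\end{theorem}

The second is proved in Section~\ref{sec:pi}.

\begin{theorem}\label{th:pi}
If $G$ is symmetric, then $X$ is simply connected.
\end{theorem}

We need two known estimates. By Guan \cite{Gu} and B\l ocki
\cite{Bl}, $G(\cdot,w)$ is of class $C^{1,1}$ on
$\overline X\setminus\set w$, and for every compact $K\subset X$
\begin{equation}\label{eq:C11}
|\nabla_z^2G(z,w)|\le C_K|z-w|^{-2},\qquad w\in K .
\end{equation}
Next, put
$r(z,w)=|\partial\rho_w(z-w)|+|z-w|^2+|\rho(z)|+|\rho(w)|$. Then
\begin{equation}\label{eq:size}
1-e^{G(z,w)}\asymp\frac{\rho(z)\rho(w)}{r(z,w)^2},\qquad z,w\in X .
\end{equation}
Indeed, by Balogh and Bonk \cite{BB} this holds with $\tanh k_X$ in
place of $e^G$, where $k_X$ is the Kobayashi distance. Both functions
lie between $\tanh c_X$ and $\tanh l_X$, where $c_X$ is the
Carath\'eodory distance and $l_X$ the Lempert function, and
$l_X-c_X$ is bounded by \cite{Ni}, Prop.~1.

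We define the {\it Poisson kernel} by
$$
H(z,w)=G(w,z)/\rho(w),\qquad z\in X,\quad
w\in\overline X\setminus\set z,
$$
extended by continuity to $w\in\partial X$, and we put
$u_w=-H(\cdot,w)$. By (\ref{eq:size}),
\begin{equation}\label{eq:Hsize}
H(z,q)\asymp|\rho(z)|\,r(z,q)^{-2},\qquad z\in X,\quad q\in\partial X.
\end{equation}
If $G$ is symmetric, then $u_q$ is plurisubharmonic. Both theorems
will be derived from the following one, whose proof occupies
Sections \ref{sec:kernel}--\ref{sec:leaves}.

\begin{theorem}\label{th:current}
If $G$ is symmetric, then for almost every $q\in\partial X$
$$
(dd^cu_q)^{n-1}=\int_{\C^{n-1}}T_t\,dt,
$$
where each $T_t$ is a countable positive combination of currents of
integration over geodesics $f(\D)$ with $q\in f(\T)$. On each of
these geodesics $u_q$ is harmonic.
\end{theorem}

By {\it normal coordinates} at $q\in\partial X$ we mean local
holomorphic coordinates $z=(z_1,z')$ centred at $q$, together with a
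choice of $\rho$ such that near $q$
\begin{equation}\label{eq:normal}
\rho=-\Re z_1+|z'|^2+R(z',\Im z_1),\qquad R=O(|z'|^4).
\end{equation}
They exist by \cite{CM}. Near $q$ we have $|z'|^2\le2\Re z_1$ on $X$.
Hence for small $c$ the {\it slice} $X\cap\set{z_1=c}$ lies close to
$q$ and has its boundary in $\partial X$.

Theorem~\ref{th:main} follows from Theorem~\ref{th:current} and two
simple lemmas.

\begin{lemma}\label{lem:compact}
For every $\eps>0$, the geodesics whose images have diameter at
least $\eps$ can be reparametrized so that, with constants depending
only on $\eps$ and $X$,
$$
|\rho(f(a))|\asymp1-|a|,\qquad r(f(a),f(b))\asymp|1-a\bar b| .
$$
In particular, they are then uniformly H\"older continuous on
$\overline\D$.
\end{lemma}

\begin{proof}
Take $a,b$ with $|f(a)-f(b)|\ge\eps/2$, and a point $m$ on the
hyperbolic segment between them such that $f(m)$ has distance at
least $\eps/4$ from $f(a)$ and $f(b)$. Since
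$$
1-e^{G_\D(a,b)}\asymp(1-e^{G_\D(a,m)})(1-e^{G_\D(m,b)}),
$$
(\ref{eq:size}) gives $|\rho(f(m))|\asymp1$. We move $m$ to $0$ and
apply (\ref{eq:size}) first to the pairs $(f(a),f(0))$ and then to
the pairs $(f(a),f(b))$.
\end{proof}

\begin{lemma}\label{lem:cap}
Let $v<0$ be bounded and plurisubharmonic on $X$ near
$p\in\partial X$, with boundary values $0$. Then the support of
$(dd^cv)^{n-1}$ accumulates at $p$.
\end{lemma}

\begin{proof}
Otherwise the restriction of $v$ to almost every slice near $p$ has
zero Monge--Amp\`ere measure and zero boundary values, so it
vanishes.
\end{proof}

\begin{prooftx}{Proof of Theorem~\ref{th:main}}
Take $q_j\to q$ for which Theorem~\ref{th:current} holds. By
(\ref{eq:Hsize}) and Lemma~\ref{lem:cap} there are geodesics $f_j$
with $q_j\in f_j(\T)$ which come within $1/j$ of $p$. By
Lemma~\ref{lem:compact} we may assume that they converge uniformly
on $\overline\D$, with $f_j(0)$ in a compact subset of $X$. The
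limit is the required geodesic.
\end{prooftx}

We shall also use the following {\it minimum principle}. Let $Q$ be
a positive closed current of bidimension $(1,1)$, let $v$ be locally
bounded and plurisubharmonic with $dd^cv\wedge Q=0$, and let $\psi$
be smooth and strictly plurisubharmonic. If
$\set{v<\psi}\cap\supp Q$ is relatively compact, then it is empty.
Indeed, the positive measure $dd^c\max\set{v,\psi}\wedge Q$ equals
$dd^c((\psi-v)^+Q)$ and so has total mass $0$, while it equals
$dd^c\psi\wedge Q$ on the open set $\set{v<\psi}$.

\section{Regularity of the Poisson kernel}\label{sec:kernel}

In Sections \ref{sec:kernel}--\ref{sec:pi} we assume that $G$ is
symmetric. The second part of the next lemma adapts the method of
Bedford and Taylor \cite{BT} for second order estimates.

\begin{lemma}\label{lem:semiconvex}
Let $K\subset X$ be a closed ball and let $t_0>0$ be small. Then $H$
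is Lipschitz on $K\times\set{-t_0\le\rho\le0}$, and its restrictions
to $K\times\set{\rho=-t}$, $0\le t\le t_0$, are uniformly semiconvex.
\end{lemma}

\begin{proof}
The Lipschitz bound in $w$ follows from (\ref{eq:C11}). Let
$z,\tilde z\in K$ be close. On a small sphere of fixed radius about
$z$, symmetry and (\ref{eq:C11}) give
$|G(\cdot,\tilde z)-G(\cdot,z)|\le C|\tilde z-z|$, and hence
$(1+C'|\tilde z-z|)\,G(\cdot,z)\le G(\cdot,\tilde z)$. By maximality
this inequality persists outside the sphere, which gives the
Lipschitz bound in $z$.

Now let $t>0$ and let $(z_h,w_h)$ be a line of unit speed in a chart
of $K\times\set{\rho=-t}$, with $(z_0,w_0)=(z,w)$. Put
$$
F_h(x)=w_h+U_h(x-w)+\ell(x)^2e_h .
$$
Here $U_h$ is a smooth family of unitary maps, $U_0=I$, taking the
unit normal of the level set at $w$ to that at $w_h$; the affine
function $\ell$ has $\ell(w)=0$ and $\ell(z)=1$; and $e_h\in\C^n$ is
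chosen so that $F_h(z)=z_h$. With $m_h=|d\rho(w_h)|/|d\rho(w)|$ we
have
$$
\rho_h:=\rho\circ F_h=m_h\rho+R_h,\qquad R_0=0,\quad
R_h(w)=(m_h-1)t,\quad dR_h(w)=0 .
$$
So the first two $h$-derivatives of $R_h$ are $O(\beta)$, where
$\beta(x)=t+|x-w|^2$.

Let $X_h$ be the set where $\rho$, $\rho_h$ and $\rho_{-h}$ are
negative. On $\partial X_h$ one of the three vanishes, so all are
$O(h\beta)$, and $\rho_h+\rho_{-h}-2\rho=O(h^2\beta)$. Put
$G_h=G(F_h(\cdot),z_h)=\rho_h\,H(z_h,F_h(\cdot))$. As $H$ is
Lipschitz, $G_h+G_{-h}-2G_0=O(h^2\beta)$ on $\partial X_h$. Hence
the plurisubharmonic function
$$
\tfrac12(G_h+G_{-h})+Ch^2(\varphi-\beta),
$$
which has a logarithmic pole at $z$, is at most $G_0=G(\cdot,z)$ on
$\partial X_h$. By the extremal property of $G$ the same holds in
$X_h$. At $x=w$ this reads
$$
G(w_h,z_h)+G(w_{-h},z_{-h})-2G(w,z)\le C'h^2t .
$$
We divide by $-t$. The case $t=0$ follows by continuity.
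\end{proof}

The functions $u_w$ are plurisubharmonic and, by the lemma,
uniformly semiconcave on $K$. They are therefore bounded in
$C^{1,1}(K)$ for $w$ near $\partial X$. In particular $u_w\to u_q$
in $C^1_{loc}(X)$ as $w\to q\in\partial X$, and $(dd^cu_q)^n=0$
(compare \cite{BST}).

From now on we fix $q\in\partial X$ and normal coordinates at $q$.
We write $H=H(\cdot,q)$, $u=u_q=-H$, and $w_t=(t,0)$. We call $z\in X$
{\it regular} if $H(z,\cdot)|_{\partial X}$ is differentiable at
$q$. Its {\it slope} $s(z)\in\C^{n-1}$ is then defined by requiring
that the derivative in the direction $(0,e)$ be
$4H(z)\Re\ip e{s(z)}$.

\begin{lemma}\label{lem:normal}
If $z$ is regular, then
$$
\lim_{t\to0+}\frac{H(z,w_t)-H(z)}t=-2H(z)|s(z)|^2,
$$
and the derivative of $H(z,\cdot)$ at $w_t$ in the direction $(0,e)$
tends to $4H(z)\Re\ip e{s(z)}$.
\end{lemma}

\begin{proof}
Write $H$ and $s$ for the values at $z$, and $w_1=x+iy$. The
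functions $(H(z,\eps w)-H)/\eps$ are uniformly Lipschitz. Let
$\kappa$ be any limit as $\eps\to0$, defined on $\set{x\ge0}$. It is
linear on $\set{x=0}$, and convex on each hyperplane
$x=\text{const}$ by Lemma~\ref{lem:semiconvex}. A convex function at
bounded distance from a linear one differs from it by a constant, so
$$
\kappa=\alpha y+4H\Re\ip{w'}s+k(x),\qquad k(x)=O(x).
$$
By symmetry, the functions $\eps^{-2}(G(z,\eps w)+\eps Hx)$ are
maximal plurisubharmonic in $w$. So is their limit
$H|w'|^2-x\kappa$, which up to a pluriharmonic function equals
$$
H|w'-w_1s|^2-\big(2H|s|^2x^2+xk(x)\big).
$$
Hence the last bracket is harmonic in $w_1$, that is, affine in $x$.
Being $O(x^2)$, it vanishes. This determines $\kappa$ and proves the
first assertion. By (\ref{eq:C11}) the convergence is locally $C^1$
on $\set{x>0}$, which proves the second.
\end{proof}

\section{Boundary behaviour}\label{sec:pole}

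We let a holomorphic vector field $V$ act as the real derivation
$Vv=\frac d{dh}v(z+hV(z))|_{h=0}$. All estimates of this section
come from the following variational inequality.

\begin{lemma}\label{lem:variation}
Let $V$ be holomorphic near $\overline X$ and let $w\in X$. Let $b$
be plurisubharmonic on $X$ with
$\limsup_{z\to x}b(z)\le V\rho(x)\,H(w,x)$ for all $x\in\partial X$.
Then $(V_z+V_w)G(z,w)\ge b(z)$ for $z\ne w$.
\end{lemma}

\begin{proof}
Let $F_h=\mathrm{id}+hV$, $h>0$. On the boundary of
$X\cap F_h^{-1}(X)$, Lemma~\ref{lem:semiconvex} gives
$$
G(F_h(x),F_h(w))-G(x,w)=h\,V\rho(x)\,H(w,x)+O(h^2).
$$
So for $\eps>0$ and small $h$ we have
$G(\cdot,w)+h(b-\eps)\le G(F_h(\cdot),F_h(w))$ there. The right hand
side is the Green function of $F_h^{-1}(X)$ with pole at $w$, so the
inequality holds inside. We let $h\to0$, noting that $G$ is $C^1$
off the diagonal by (\ref{eq:C11}) and symmetry.
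\end{proof}

By solving a Cousin problem on a slightly larger domain and adding a
constant, we get a function $Z$, holomorphic near
$\overline X\setminus\set q$, such that $\Re Z\ge1$ on $X$ and
$Z-1/z_1$ is bounded near $q$. For $|\alpha|<1$ the pluriharmonic
function $\Re Z^\alpha$ is comparable to $|Z|^\alpha$. Comparing $G$
with the Green function of the right half-plane by means of $Z$, we
get
\begin{equation}\label{eq:julia}
H\le2\Re Z .
\end{equation}
We shall apply Lemma~\ref{lem:variation} with $w=w_t$, divide by
$t$, and let $t\to0$. We use the relations
\begin{gather}
t^{-1}H(w_t,x)\asymp(t+|Z(x)|^{-1})^{-2},\qquad x\in\partial X,
\label{eq:weight}\\
t^{-1}(V_z+V_w)G(z,w_t)=Vu_{w_t}(z)-V_wH(z,w_t)
+t^{-1}V\rho(w_t)\,H(z,w_t).\label{eq:split}
\end{gather}
If $V$ vanishes to second order at $q$, then (\ref{eq:split}) tends
to $Vu(z)$.

\begin{lemma}\label{lem:conormal}
Let $p\in\partial X\setminus\set q$. Then $du$ is bounded near $p$,
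and all its limits at $p$ are positive multiples of $d\rho(p)$.
\end{lemma}

\begin{proof}
Take $V=\phi\,e$, where $e\in\C^n$ and $\phi$ is a polynomial with
$\phi(p)=1$ which vanishes to order $4$ at $q$. By
(\ref{eq:weight}), the functions $t^{-1}V\rho\,H(w_t,\cdot)$ are
uniformly bounded on $\partial X$. Constant functions $b$ now show
that $Vu$ is bounded. Near $p$ the same functions are at least
$\gamma-\eps$, where $\gamma=0$ if $e$ is tangent at $p$, and
$\gamma>0$ if $e$ is the outer normal. With
$b=\gamma-\eps+C_\eps(\varphi-|z-p|^2)$ we get
$\liminf_{z\to p}Vu\ge\gamma$. For tangent $e$ this applies also to
$-e$.
\end{proof}

Near $q$ we use the coordinates
$$
\zeta=1/z_1,\qquad\sigma=z'/z_1,\qquad\text{and put}\quad
\tau=\Re\zeta-|\sigma|^2 .
$$
On $X$ we have $|\sigma|^2\le2|\zeta|$ and $\tau\ge-C$, and $z\to q$
means $\zeta\to\infty$. For the ball, $u$ is a multiple of $\tau$
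and $s=\sigma$.

\begin{lemma}\label{lem:pole}
Near $q$ we have $du=-\lambda\,d\tau+\theta$, where
$\lambda\asymp1$ and the $1$-form $\theta$ satisfies
\begin{equation}\label{eq:theta}
|\theta(\dot\zeta,\dot\sigma)|\le C|\zeta|^{-1/2}|\dot\sigma|
+C|\zeta|^{-3/4}\big(|\dot\zeta|+|\sigma||\dot\sigma|\big).
\end{equation}
Furthermore,
\begin{equation}\label{eq:Htau}
H=\lambda\tau+O(|\zeta|^{1/4}),
\end{equation}
and at regular points
\begin{equation}\label{eq:slope}
H\,|s-\sigma|\le C\big(|\zeta|^{1/2}+|\sigma||\zeta|^{1/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
For a unit vector $e\in\C^{n-1}$ we consider the following fields.
$$
\begin{array}{llll}
 &(\dot z_1,\dot z')&(\dot\zeta,\dot\sigma)&\dot\tau\\[3pt]
V_{-1}&(2\ip{z'}e,\,e)&(-2\zeta\ip\sigma e,\ \zeta e-2\ip\sigma e\sigma)
 &-4\tau\Re\ip\sigma e\\
V_0&(2z_1,\,z')&(-2\zeta,\,-\sigma)&-2\tau\\
V_1&(0,z_1e)-2\ip{z'}e\,z&(2\ip\sigma e,\,e)&0\\
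V_2&-iz_1z&(i,0)&0\\
N&z_1z&(-1,0)&-1
\end{array}
$$
Since $\rho=-|z_1|^2\tau+R$, we have on $\partial X$ near $q$
$$
V_j\rho=O(|z_1|^{2+j/2}),\qquad N\rho=|z_1|^2+O(|z_1|^3).
$$
We replace the fields by polynomial fields on $\C^n$ with the same
jets of high order at $q$. By (\ref{eq:weight}),
$t^{-1}|V_j\rho|\,H(w_t,\cdot)\le C|Z|^{-j/2}$ on $\partial X$. So
for $\pm V_j$, $j=-1,0,1,2$, we can use $b=-C\Re Z^\alpha$ with
$\alpha=\frac12,0,-\frac12,-\frac34$, respectively. The function
$t^{-1}N\rho\,H(w_t,\cdot)$ is bounded, is non-negative near $q$, and
is at least $c>0$ where $t\le|Z|^{-1}\le c$. So for $-N$ we use a
constant, and for $N$ we use
$b=c-C\Re Z^{-1/2}-Ct^{1/2}\Re Z^{1/2}$. By (\ref{eq:split}) and
Lemma~\ref{lem:normal} we obtain
\begin{gather*}
Nu\asymp1,\qquad V_2u=O(|\zeta|^{-3/4}),\qquad
V_1u=O(|\zeta|^{-1/2}),\\
V_0u=2H+O(1),\qquad V_{-1}u=4H\Re\ip es+O(|\zeta|^{1/2}),
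\end{gather*}
the last at regular points. The first line shows that $du$ grows at
most like a power of $|\zeta|$. Hence all five relations hold for
the original fields as well.

Put $\lambda=Nu$ and $\theta=du+\lambda\,d\tau$. Then $\theta(N)=0$
and $\theta(V_j)=V_ju$ for $j=1,2$. A vector
$(\dot\zeta,\dot\sigma)$ is $|\dot\sigma|V_1$, for a suitable $e$,
plus real multiples of $V_2$ and $N$ with coefficients at most
$|\dot\zeta|+2|\sigma||\dot\sigma|$. This gives (\ref{eq:theta}).
Evaluating $du=-\lambda\,d\tau+\theta$ on $V_0$ gives
(\ref{eq:Htau}). Evaluating it on $V_{-1}$ and using (\ref{eq:Htau})
gives (\ref{eq:slope}).
\end{proof}

\section{A first integral}\label{sec:integral}

By Alexandrov's theorem, the gradient of a semiconvex function is
differentiable almost everywhere. It is therefore Lipschitz on each
of countably many sets which together have full measure (\cite{Fe},
3.1.8). By Lemma~\ref{lem:semiconvex} and Fubini's theorem, almost
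every $q\in\partial X$ has the following property: almost all of $X$
is covered by countably many compact sets of regular points, on each
of which $s$ is Lipschitz. From now on $q$ is such a point. We put
$$
T=(dd^cu)^{n-1},
$$
which is a positive closed current with locally bounded
coefficients. The following proposition is the central step of the
paper.

\begin{proposition}\label{prop:closed}
For every bounded Borel function $\chi$ on $\C^{n-1}$ the current
$\chi(s)T$ is closed.
\end{proposition}

\begin{proof}
Let $p_\eps\in\overline X$ with $|p_\eps-q|=O(\eps)$. The functions
$h_\eps=(H(\cdot,p_\eps)-H)/\eps$ are locally uniformly bounded.
Suppose that $h_\eps\to h$ almost everywhere. Since $u_{p_\eps}$ and
$u$ are maximal, we have $dd^c(h_\eps T^\eps)=0$ on any given
compact set for small $\eps$, where
$$
T^\eps=\frac1n\sum_{j=0}^{n-1}(dd^cu_{p_\eps})^j\wedge(dd^cu)^{n-1-j}.
$$
These currents have locally uniformly bounded coefficients and tend
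weakly to $T$. Hence $dd^c(hT)=0$. The measures
$dd^ch_\eps\wedge T$ are non-positive and tend weakly to
$dd^c(hT)=0$, so their masses tend to $0$ locally.

With $p_\eps=w_\eps$, Lemma~\ref{lem:normal} gives
\begin{equation}\label{eq:square}
dd^c(H|s|^2T)=0 .
\end{equation}
Let $s_j$ be the real coordinates of $s$. Taking $p_\eps$ on
suitable curves in $\partial X$, we get $h_{j,\eps}\to Hs_j$. The
functions $s_{j,\eps}=h_{j,\eps}/H$ are locally $C^{1,1}$, and since
$dd^cH\wedge T=0$,
$$
dd^c(Hs_{j,\eps}^2)\wedge T
=2s_{j,\eps}\,dd^ch_{j,\eps}\wedge T
+2H\,ds_{j,\eps}\wedge d^cs_{j,\eps}\wedge T .
$$
We sum over $j$ and let $\eps\to0$. The left hand side tends to $0$
by (\ref{eq:square}), and so does the first term on the right. Thus
the positive measures $ds_{j,\eps}\wedge d^cs_{j,\eps}\wedge T$ tend
to $0$. For smooth $\chi$ the Cauchy--Schwarz inequality now gives
$d(\chi(s_\eps)T)\to0$, so $\chi(s)T$ is closed. The general case
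follows by bounded convergence.
\end{proof}

\begin{lemma}\label{lem:ac}
If $E\subset\C^{n-1}$ has measure zero, then $T$ has no mass on
$s^{-1}(E)$.
\end{lemma}

\begin{proof}
We may assume that $E$ is compact and contained in an open ball $B$.
The current $Q=1_E(s)T$ is closed. Let $W$ be the set of points near
$q$ where $H>|\zeta|^{2/3}$. By (\ref{eq:slope}), the distance from
$\sigma$ to $E$ tends to $0$ as $\zeta\to\infty$ in $W\cap\supp Q$.
Let $\Omega=\set{\Re\zeta>C|\zeta|^{2/3}}$ with $C$ large. By
(\ref{eq:Htau}), $\Omega\times B\subset W$. So the projection of
$\supp Q\cap(\Omega\times B)$ to $\Omega$ is proper, and the direct
image of $Q$ is a closed current of degree $0$, that is, a constant
$m$.

As $\alpha\to+\infty$, the functions
$u(\zeta+\alpha,\sigma)-u(\alpha,0)$ are locally uniformly Lipschitz
by (\ref{eq:theta}). Then (\ref{eq:Htau}) shows that the oscillation
of $\lambda(\zeta+\alpha,\sigma)$ on compact sets tends to $0$. So a
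subsequence of these functions converges to $-\lambda_0\tau$ with
$\lambda_0$ constant, and the translates of $T$ converge to
$(\lambda_0dd^c|\sigma|^2)^{n-1}$. Every limit of the corresponding
translates of $Q$ is dominated by this current and supported in
$\C\times E$, so it is zero. Hence $m=0$, that is,
$Q\wedge dd^c|\zeta|^2=0$ on $\Omega\times B$. For a test function
$\phi(\zeta)$ we then have
$\int\phi\,dd^c|\sigma|^2\wedge Q=\int|\sigma|^2dd^c\phi\wedge Q=0$.
Thus $Q=0$ on $\Omega\times B$.

In view of (\ref{eq:julia}), it follows that $H\le C'|Z|^{2/3}$ on
$\supp Q$. So $v=u+\eps\Re Z^{3/4}$ is positive on $\supp Q$ near
$\partial X$, and $dd^cv\wedge Q=0$. The minimum principle gives
$v\ge\eps\varphi$ on $\supp Q$. Letting $\eps\to0$ we get $u\ge0$
there, so $Q=0$.
\end{proof}

\begin{proposition}\label{prop:curves}
We have $T=\int_{\C^{n-1}}T_t\,dt$, where $T_t$ is a countable
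positive combination of irreducible closed analytic curves in $X$,
called the leaves of slope $t$. They have the following properties.
\begin{description}
\item{(i)} On a leaf of slope $t$ the function $u$ is harmonic, and
almost every point is regular with $s=t$.
\item{(ii)} For each linear coordinate $l$ of $\C^n$ there are
compact sets $A_1,A_2,\dots$ which cover almost all of every leaf on
which $l$ is not constant. On each $A_j$ the map $(l,s)$ is
bi-Lipschitz, and at its points $du$ is differentiable and
$dd^cu\ne0$.
\end{description}
\end{proposition}

\begin{proof}
We disintegrate $T$ with respect to $s$. By Lemma~\ref{lem:ac} we
get $T=\int T_t\,dt$, where $T_t$ is positive and carried by
$\set{s=t}$. We may put $T_t=0$ on any null set of $t$. Then $T_t$
is closed by Proposition~\ref{prop:closed}. The positive measures
$dd^cu\wedge T_t$ have integral $0$, so they vanish.

By slicing, the image of $T_t\wedge dd^c|l|^2$ under $l$ is
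absolutely continuous. Hence so is the image of
$\mu=T\wedge dd^c|l|^2$ under $(l,s):X\to\C^n$. By the area formula,
$\mu$ has no mass where the approximate Jacobian of $(l,s)$
vanishes. As $\mu$ itself is absolutely continuous, it is carried by
sets $A_j$ with the properties listed in (ii); see \cite{Fe}, 3.2.2
and 3.2.3. So $T_t\wedge dd^c|l|^2$ is carried by the sets
$A_j\cap\set{s=t}$, which have finite $2$-dimensional Hausdorff
measure.

Doing this for all $l$, we see that $T_t$ is carried by a set of
$\sigma$-finite $2$-dimensional measure. The points of such a set at
which the Lelong number of $T_t$ vanishes carry no mass. By Siu's
theorem \cite{Siu}, $T_t$ is therefore a countable combination of
analytic curves, and (i) and (ii) follow.
\end{proof}

\section{The leaves are geodesics}\label{sec:leaves}

This is the only section in which real analyticity is used in an
essential way. Let $Y=\C^n\times\PP^{n-1}$. By Webster \cite{We},
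$$
M=\set{(p,[\partial\rho(p)])\,;\,p\in\partial X}
$$
is a totally real, real analytic submanifold of $Y$ of maximal
dimension. We first show that the leaves lift to curves attached to
$M$, as Lempert's stationary discs do.

\begin{lemma}\label{lem:lift}
Let $f:S\to X$ be the normalization of a leaf of slope $t$. Then
$\xi=(\partial u/\partial z_j)_j\circ f$ is holomorphic, $S$ is the
interior of a compact bordered Riemann surface, and $F=(f,[\xi])$
extends holomorphically across $\partial S$ with
$F(\partial S)\subset M$. The set $f^{-1}(q)$ is finite and
non-empty, and at each of its points $f$ is an immersion with
tangent $(1,t)$ in normal coordinates.
\end{lemma}

\begin{proof}
For a local holomorphic map $g$ into $\C^n$, the function
$u(f+hg)-u(f)$ is subharmonic. Dividing by $h$ and letting
$h\to0\pm$, we see that $\Re(\xi\cdot g)$ is harmonic. Since $g$ is
arbitrary, $\xi$ is holomorphic (for smooth solutions see
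\cite{BK}). By the maximum principle for $1/Z$, the leaf accumulates
at a boundary point other than $q$. There $u\to0$, so
$\xi\not\equiv0$.

We claim that $F(S)$ accumulates only on $M$ over $\partial X$. Over
$p\ne q$ this is Lemma~\ref{lem:conormal}. Near $q$,
Lemma~\ref{lem:pole} gives
$$
\frac{\partial u}{\partial z_1}
=\frac\lambda2\,\zeta\,(\zeta-2|\sigma|^2)+O(|\zeta|^{5/4}),\qquad
\frac{\partial u}{\partial z'}=O(|\zeta|^{3/2}).
$$
It suffices to show that $|\zeta-2|\sigma|^2|\ge|\zeta|/2$ on the
leaf near $q$. If $\tau\le|\zeta|/4$, this follows from
$\zeta-2|\sigma|^2=2\tau-\bar\zeta$. Otherwise $H\ge c|\zeta|$, and
$\sigma$ is bounded by (\ref{eq:slope}), which by continuity holds
on the leaf with $s=t$.

Thus $F(S)$ is an analytic curve in $Y\setminus M$. Near a point of
$M$ we choose coordinates in which $M=\R^{2n-1}$. Alexander's
theorem \cite{Al} says that a self-conjugate analytic curve in the
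complement of $\R^N$ has analytic closure. We apply it to the union
of $F(S)$ and its conjugate, and parametrize each irreducible branch
of the closure by a disc. The preimage of $M$ is the centre of the
disc or, for a self-conjugate branch, an analytic arc which cuts the
disc into two halves. The closure of $F(S)$ cannot contain a whole
disc, by the maximum principle for $\varphi$. So $F(S)$ consists
locally of finitely many half-discs. This gives the bordered surface
and the extension.

By Hopf's lemma $f$ is transversal to $\partial X$, so $f^{-1}(q)$
is finite. It is non-empty, for otherwise the positive harmonic
function $H\circ f$ would vanish on $\partial S$. Along the inner
normal at a point of $f^{-1}(q)$ we have $H\asymp|\zeta|$, so
$\sigma\to t$ by (\ref{eq:slope}).
\end{proof}

The holomorphic maps from compact bordered Riemann surfaces to $Y$
which take the boundary into $M$ fall into countably many real
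analytic families, each parametrized by a finite dimensional
manifold. This is the usual Lyapunov--Schmidt reduction. The complex
structure of the surface depends on finitely many parameters, and
the linearized boundary problem is Fredholm because $M$ is totally
real (\cite{MS}, Appendix~C). So the solutions near a given one, say
in $C^{3,\alpha}$, form a finite dimensional real analytic set, and
such a set is a countable union of analytic manifolds.

In what follows, leaves and parameters are chosen measurably in $t$,
as the measurable selection theorem allows.

\begin{lemma}\label{lem:family}
Let a leaf $L_t$ of slope $t$ be given for every $t$ in a set of
positive measure. Then there are a compact subset $E$ of positive
measure, a family $(F_\kappa)_{\kappa\in\K}$ as above, and a
Lipschitz map $\kappa:E\to\K$, such that $F_{\kappa(t)}$ is the lift
of $L_t$.
\end{lemma}

\begin{proof}
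Among the analytic families which contain the lifts of $L_t$ for a
set of $t$ of positive measure, we choose one with $\K$ connected
and of least dimension. After shrinking $\K$, a piece of each curve
is a graph $c\mapsto\gamma(\kappa,c)\in Y$ over a fixed disc
$\Delta$ in the plane of a linear coordinate $l$. Consider the maps
$$
\Gamma(\kappa)=(\gamma(\kappa,c_1),\dots,\gamma(\kappa,c_m)).
$$
For large $m$ and almost all $(c_1,\dots,c_m)\in\Delta^m$, the
generic rank of $\Gamma$ is the largest possible for such maps. The
points where the rank drops form a proper analytic subset of $\K$,
so by minimality they account for a null set of $t$. Near any other
point, every $\gamma(\cdot,c)$ is constant on the fibres of
$\Gamma$, since adding $c$ cannot increase the rank. So the curve
does not change along the fibres, and $\K$ could be replaced by a
transversal. By minimality, $\Gamma$ is an immersion at these
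points.

By Proposition~\ref{prop:curves} and Fubini's theorem we can choose
the $c_i$ so that, for almost all $t$ under consideration, the point
of $X$ below $\gamma(\kappa(t),c_i)$ lies in some $A_j$ and has
$s=t$ and $\partial u\ne0$. On $A_j$ this point is a Lipschitz
function of $(l,s)=(c_i,t)$, and $\partial u$ is locally Lipschitz.
Hence $\Gamma(\kappa(t))$, and with it $\kappa(t)$, is Lipschitz on
a set of positive measure.
\end{proof}

\begin{proposition}\label{prop:once}
For almost every $t$, each leaf of slope $t$ has exactly one point
over $q$.
\end{proposition}

\begin{proof}
Otherwise we apply Lemma~\ref{lem:family} to leaves with at least
two such points. After shrinking $E$, two branches of $L_t$ at $q$
contain graphs $z'=g_i(t,z_1)$, $i=1,2$, over a fixed small disc
$\Delta$ in the right half-plane with $0\in\partial\Delta$, and
$t\mapsto g_i(t,\cdot)\in C^2(\overline\Delta)$ is Lipschitz. By
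Lemma~\ref{lem:lift}, $g_i(t,0)=0$ and $g_i'(t,0)=t$. So the maps
$$
t\mapsto g_i(t,z_1)/z_1,\qquad t\in E,
$$
differ from the identity by maps whose supremum and Lipschitz
constant are $O(|z_1|)$. As $z_1\to0$, their images lie in shrinking
neighbourhoods of the compact set $E$ and have measures tending to
that of $E$. For small $z_1$ the two images therefore overlap in a
set of positive measure.

For almost all $(t,z_1)$ we have $s=t$ at the point
$(z_1,g_i(t,z_1))$. So outside a null set, an equality
$g_1(t,z_1)=g_2(\tilde t,z_1)$ implies $t=\tilde t$. Hence $g_1=g_2$
on a subset of $E\times\Delta$ of positive measure, and
$g_1(t,\cdot)\equiv g_2(t,\cdot)$ for some $t$. This is impossible
for two branches of a normalization.
\end{proof}

\begin{lemma}\label{lem:isometry}
If $f^{-1}(q)$ is a single point $b$, then $G(f(y),f(a))=G_S(y,a)$
for all $y,a\in S$. If in addition $\xi$ has no zeros, then $S$ is a
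disc.
\end{lemma}

\begin{proof}
Let $P(a)=\lim_{y\to b}G_S(y,a)/\rho(f(y))$ be the Poisson kernel of
$S$ at $b$. Using $z_1\circ f$ as a coordinate at $b$, we see that
$P/(2\Re Z\circ f)\to1$ along the inner normal. The function
$H\circ f$ is positive, harmonic and zero on
$\partial S\setminus\set b$, so it equals $cP$ for a constant $c$.
By (\ref{eq:julia}), $c\le1$. The subharmonic function
$G(f(\cdot),f(a))-G_S(\cdot,a)$ is non-positive, and its quotient by
$\rho\circ f$ tends to $(c-1)P(a)\le0$ at $b$. By Hopf's lemma it
vanishes identically.

In particular $f$ is an embedding. For $a\in S$ let
$\eta_a=(\partial G/\partial z_j)_j(f(\cdot),f(a))$. As in
Lemma~\ref{lem:lift}, $\eta_a$ is holomorphic on $S\setminus\set a$.
By (\ref{eq:C11}) it has at most a simple pole at $a$ and is
continuous up to $\partial S$, where it is a multiple of
$\partial\rho$. By boundary uniqueness $\eta_a=\mu_a\xi$ with
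$\mu_a$ meromorphic. Applying both sides to $f'$ we find
$$
\mu_a=-\partial G_S(\cdot,a)/\partial P .
$$
This function is real on $\partial S$, so it extends to the double
$\widehat S$. It has a double zero at $b$ and no poles on
$\partial S$. If $\xi$ has no zeros, then $\mu_a$ has at most a
simple pole at $a$ and no other pole in $S$. So $1/\mu_a$ has degree
$2$ on $\widehat S$, has a double pole at $b$, and vanishes at $a$.

Suppose that $\widehat S$ has positive genus. Then the functions
with at most a double pole at $b$ and no other pole form a space of
dimension at most $2$. So every $1/\mu_a$ is an affine function,
with real coefficients, of one of them, say $\wp$. It follows that
$\wp(a)$ is real for all $a\in S$, which is absurd. Hence
$\widehat S$ is a sphere and $S$ is a disc.
\end{proof}

\begin{prooftx}{Proof of Theorem~\ref{th:current}}
By Propositions \ref{prop:curves} and \ref{prop:once} and
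Lemma~\ref{lem:isometry}, it remains to show that for almost every
$t$ no leaf of slope $t$ contains a zero of $\partial u$. Suppose
the contrary and apply Lemma~\ref{lem:family}. In a local coordinate
$c\in\Delta$ near such a zero we get maps $f(t,c)$ and $\xi(t,c)$,
holomorphic in $c$ and Lipschitz in $t\in E$. We shrink $E$ and
$\Delta$ so that a fixed component of $\xi(t,\cdot)$ has only one
zero, of fixed order. By the residue formula this zero is Lipschitz
in $t$. After a translation we may thus assume that $\xi(t,0)=0$.

By the theorems of Rademacher and Montel, for almost every $t\in E$
the derivatives $f_j$, $\xi_j$ with respect to the real coordinates
$t_j$ exist for all $c$ and are holomorphic. So
$$
\omega_{jk}=\xi_j\cdot f_k-\xi_k\cdot f_j
$$
is holomorphic in $c$, and it vanishes at $c=0$. For almost all
$(t,c)$ the point $f(t,c)$ lies in one of the sets of
Proposition~\ref{prop:curves}(ii) and has $s=t$. There the chain
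rule gives $\omega_{jk}=\bar\partial\partial u(f_j,f_k)$, where
$f_j,f_k$ are regarded as real tangent vectors, and this number is
purely imaginary. Hence $\omega_{jk}\equiv0$.

The tangent line of the leaf lies in the kernel of $dd^cu$, because
$u$ is harmonic on the leaf. Moreover, $s\circ f=t$ and $s$ is
Lipschitz on each of the sets just mentioned, so the differential of
$f$ in $(t,c)$ is invertible almost everywhere. Thus the $f_j$ and
the tangent line span $\C^n$ over $\R$. We conclude that $dd^cu=0$
at $f(t,c)$, contrary to Proposition~\ref{prop:curves}(ii).
\end{prooftx}

\section{Simple connectivity}\label{sec:pi}

We compare $u$ with the corresponding kernel on the universal
covering. We use two standard facts on bounded plurisubharmonic
functions in a bounded open subset of $\C^m$; see \cite{GZ}. The
first is Demailly's inequality
$(dd^c\max\set{u,v})^m\ge1_{\set{u\ge v}}(dd^cu)^m$. The second is
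the domination principle: if $v\le u$ at the boundary and almost
everywhere for $(dd^cu)^m$, then $v\le u$.

\begin{prooftx}{Proof of Theorem~\ref{th:pi}}
Let $\widetilde X$ be the interior of the universal covering of
$\overline X$. We keep the names $u$, $T$, $\varphi$ for the lifts.
Fix $q$ as in Section~\ref{sec:integral} and a point $\tilde q$ over
it. Let $W$ be the lift, adjacent to $\tilde q$, of the part of $X$
near $q$ where $|z_1|<\eps$. Every leaf is a disc, so it has exactly
one lift with $\tilde q$ on its boundary. Integrating these lifts as
in Theorem~\ref{th:current}, we get a positive closed current
$T'\le T$.

Take an evenly covered neighbourhood of $q$. A leaf either lies in
it, or satisfies the estimates of Lemma~\ref{lem:compact} with
uniform constants. In the second case, if $f(b)=q$, then $f(a)$ is
close to $q$ only when $a$ is close to $b$, and $f$ maps a
neighbourhood of $b$ of fixed size into the evenly covered set.
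Hence, for small $\eps$, we have $T'=T$ on $W$, and $T'=0$ near all
other points over $q$.

Let $\V$ be the class of plurisubharmonic functions $v$ on
$\widetilde X$ with $u\le v\le0$ and $v=u$ near $\tilde q$. If
$v\in\V$, then $v=u$ on every leaf of $T'$, by the maximum principle
for the subharmonic function $v-u$ on the leaf. The domination
principle on almost every slice in $W$ then gives $v=u$ on all of
$W$. So the regularized upper envelope of $\V$ belongs to $\V$. We
now let $v$ denote this envelope. It is negative, and it is maximal
because $\V$ is stable under Perron modification in balls.

Let $\phi$ be a cut-off function supported near $\tilde q$ and equal
to $1$ in a smaller neighbourhood. By Lemma~\ref{lem:conormal}, the
function $\phi u+C\varphi$ is plurisubharmonic for large $C$, and
its maximum with $u$ lies in $\V$. With (\ref{eq:Hsize}) this gives
\begin{equation}\label{eq:lower}
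v\ge C'\varphi\qquad\text{on }\widetilde X\setminus W .
\end{equation}

Demailly's inequality, applied on affine hyperplanes in local
charts, gives $(dd^cv)^{n-1}\ge1_{\set{v=u}}T\ge T'$. So
$Q=(dd^cv)^{n-1}-T'$ is positive and closed. It vanishes on $W$, and
$dd^cv\wedge Q=0$ because $(dd^cv)^n=0$. Let $\chi\ge1$ be a
smoothed distance function, which is proper on the covering of
$\overline X$ and has bounded second derivatives. For
$0<\eta\ll\alpha$ the function $\psi=\alpha\varphi-\eta\chi$ is
strictly plurisubharmonic, and $\set{v<\psi}\setminus W$ is
relatively compact in $\widetilde X$ by (\ref{eq:lower}). By the
minimum principle, $v\ge\psi$ on $\supp Q$. Letting $\eta\to0$ and
$\alpha\to0$ we get $Q=0$.

If there were another point over $q$, then $(dd^cv)^{n-1}=T'$ would
vanish near it. In view of (\ref{eq:lower}), this contradicts
Lemma~\ref{lem:cap}.
\end{prooftx}

\section{Examples}\label{sec:ex}

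\begin{example}
The Green function of an annulus $A\subset\C$ is symmetric. By the
product property (see \cite{RS}), so is that of $A\times\D$. Thus
Theorem~\ref{th:pi} fails for $n=1$, and it fails for general
hyperconvex domains when $n\ge2$.
\end{example}

\begin{example}
Suppose that $\partial X$ is locally CR equivalent to the sphere, as
happens when $X$ is a quotient of the ball. By Chern and Ji
\cite{CJ}, such a domain is biholomorphic to the ball if it is
simply connected. Hence $G$ is symmetric if and only if $X$ is
biholomorphic to the ball.
\end{example}

\begin{example}
Suppose that $X$ is a Reinhardt domain. Then $G$ is symmetric if and
only if $X$ is convex. In particular, simple connectivity is not
sufficient for symmetry.

Convexity implies symmetry by Lempert's theorem. Conversely, let $G$
be symmetric. By Theorem~\ref{th:pi}, $X$ meets every coordinate
hyperplane. Being pseudoconvex, it is then complete, so
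$X=\set{h<1}$ with $h$ its Minkowski function, and
$G(0,w)=G(w,0)=\log h(w)$.

If $X$ is not convex, then the real Hessian of $h$ has a negative
direction at some boundary point. By homogeneity this direction can
be taken complex tangential. So in linear coordinates on a suitable
complex $2$-plane we have $h(1,0)=1$ and
$$
\log h(1,x)\le Q(x):=\alpha|x|^2+\beta\Re x^2
$$
for small $x$, with $0<\alpha<\beta$. Fix $\gamma$ with
$\alpha/\beta<\gamma<1$ and a small $\eps>0$, and put
$x(a)=\eps(a^2-\gamma)/a$. Let $\phi$ be a polynomial with
$\Re\phi(a^2)=-Q(x(a))$ on $\T$. The disc
$$
f(a)=e^{\phi(a^2)}\big(a^2,\ \eps a(a^2-\gamma)\big)
$$
lies in $X$, has $f(0)=0$, and passes through
$w=(\gamma e^{\phi(\gamma)},0)$ at both points $a=\pm\sqrt\gamma$.
Hence $G(0,w)\le\log\gamma$. The Poisson formula gives
$\Re\phi(\gamma)=\eps^2(1-\gamma^2)(\beta\gamma-\alpha)>0$, so
$\log h(w)>\log\gamma$, a contradiction.
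\end{example}

\end{document}
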